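\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Curvature in chemotaxis:\\ A short proof of global existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of the global existence and uniqueness theorem of Bertucci, Rakotomalala and Toma\v{s}evi\'c for their model of ant trails, in which the ants steer according to the Hessian of a pheromone field. The theorem is obtained in its original generality. The main point is that the coupling is less singular than it looks. Once the equation for the spatial density is inserted in the equation for the pheromone, the Hessian depends on the ants through a kernel that is integrable in time, and the drift is bounded at every positive time. One contraction then gives the solution on an arbitrary time interval. Maximal regularity, a linear theory for rough drifts and continuation arguments are not needed.
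\end{abstract}

\tableofcontents

\section{Introduction}

\textit{Chemotaxis} models describe populations that steer by a chemical signal, often one that they emit themselves. In the system of Keller and Segel \cite{KS}, the gradient of the signal acts on the position of the individuals, and the density may blow up. In models of \textit{ants}, each individual also has an orientation, and the signal acts on the orientation only. Trail formation in this setting was studied by Fontelos and Friedman \cite{FF}, and by Bruna, Burger and de Wit \cite{BBW}, whose ants sense the gradient at some distance ahead.

Bertucci, Rakotomalala and Toma\v{s}evi\'c \cite{BRT} introduced a local model, in which anticipation is expressed by the Hessian of the signal. In normalized form, the density $\rho(t,x,\theta)$ and the chemical field $c(t,x)$ solve
\begin{equation}\label{sys}\tag{$\bar F_\chi$}
\begin{cases}
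\partial_t c=\sigma\Delta_x c-\gamma c+\int\rho\,d\theta,\\
\partial_t\rho=\Delta_{x,\theta}\rho-\lambda v\cdot\nabla_x\rho-\chi\,\partial_\theta(B[c]\rho),\\
c_{t=0}=c_0,\quad \rho_{t=0}=\rho_0,
\end{cases}
\end{equation}
where $v=(\cos\theta,\sin\theta)$, $v^\perp=(-\sin\theta,\cos\theta)$ and
\[
B[c]=v^\perp\cdot\nabla_x c+\tau\,v^\perp\cdot\nabla_x^2c\,v .
\]
The position $x$ lies in $\D=\R^2$ or $\D=\T_1^2$, and $\theta\in\T_{2\pi}$, where $\T_L=\R/L\mathbb Z$.

Their main result \cite[Theorem 3.5]{BRT} is that \eqref{sys} has a unique global solution, whatever the size of $\chi$ and of the data. Rakotomalala and de Wit built on it to construct the global attractor \cite{RW1}, and they later studied stationary spots and lanes \cite{RW2}. The only proof of the theorem that we know is the original one, which treats $B[c]$ as an unbounded drift in $L^p_{t,x}(L^\infty_\theta)$. It first solves the linear Fokker--Planck equation with such a drift, by a fixed point, a continuation argument and a new singular Gr\"onwall inequality. It then proves a stability estimate, and obtains positivity by approximation with smooth problems. Finally, it solves the nonlinear system by a second fixed point, based on maximal $L^p$ regularity, and a second continuation argument.

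In this paper, we prove the same theorem with a single fixed point and none of these intermediate theories. The proof rests on two observations.
\begin{enumerate}
\item The source $\int\rho\,d\theta$ of the first equation itself solves a heat equation, in which $B$ does not appear. Composing the two Duhamel formulas gains a factor $t$. As a result, the Hessian of $c$ is bounded by $Ct^{-2/p}$, and depends on $\rho$ in a Lipschitz way \emph{in the uniform norm}. This removes both maximal regularity and the theory of unbounded drifts.
\item After projecting $\rho$ on the non-negative part of a ball, the resulting equation is globally Lipschitz, so it is solved at once on any interval $[0,T]$. One then checks that the projection is inactive. This removes both continuation arguments, the stability estimate and the smooth approximating problems.
\end{enumerate}
The tools are the inequalities of H\"older, Minkowski and Young, basic properties of the heat semigroup, and Banach's fixed point theorem.

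Several ingredients are borrowed. That integration in $\theta$ removes $B$ and yields an \textit{a priori} bound is the key remark of \cite[Lemma 4.4]{BRT}; an $L^2$ version is in \cite[Section 3.1]{BBW}. The regularity of $\int\rho\,d\theta$ is used to improve that of $c$ in \cite[Theorem 3.6]{BRT} and \cite[Section 3]{RW1}. There this is done for smoother data, by parabolic regularity theory, once the solution has been constructed. Our contribution is to turn it into an explicit formula, valid for the rough data of the theorem, and to base the construction on that formula. Eliminating $c$ by Duhamel's formula is familiar for the Keller--Segel system, see Talay and Toma\v{s}evi\'c \cite{TT}. Radial cut-offs and positive parts in the drift are classical devices; see \cite{BBES} for the latter in a model of active particles. The convex test function is Stampacchia's method, also used in \cite[Lemma 4.3]{BRT}, and the weighted norm is Bielecki's \cite{Bi}.

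\paragraph{Plan of the paper} Section~\ref{sec:der} derives a closed equation for $\rho$. Section~\ref{sec:main} fixes the notation and states the theorem. Section~\ref{sec:lin} contains three lemmas, from which the theorem is deduced in Section~\ref{sec:proof}. The standard heat kernel bounds are proved in the Appendix.

\section{Derivation of a closed equation}\label{sec:der}

The computation below uses only the semigroup property and Fubini's theorem. The convergence of the integrals is checked in Lemma~\ref{lem:equiv}.

Write $S_t=e^{t\Delta_x}$, $P_t=e^{t\Delta_{x,\theta}}$ and $\overline f=\int f\,d\theta$. Without a subscript, $\dv$ is taken in $(x,\theta)$. Given a flux $F=(F^x,F^\theta)$ with values in $\R^2\times\R$, the mild form of $\partial_t\rho=\Delta_{x,\theta}\rho-\dv F$ is
\begin{equation}\label{eq:mild}
\rho_t=P_t\rho_0-\int_0^tP_{t-s}\dv F_s\,ds .
\end{equation}
The second equation of \eqref{sys} corresponds to $F=b[c]\rho$, where $b[c]=(\lambda v,\chi B[c])$. Since $\overline{P_tf}=S_t\overline f$ and $\overline{\partial_\theta P_tf}=0$, integrating \eqref{eq:mild} in $\theta$ gives
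\begin{equation}\label{eq:avg}
\overline{\rho}_t=S_t\overline{\rho}_0-\int_0^tS_{t-s}\dv_x\overline{F^x_s}\,ds .
\end{equation}
Duhamel's formula for the chemical field is
\begin{equation}\label{eq:duh}
c_t=e^{-\gamma t}S_{\sigma t}c_0+\int_0^te^{-\gamma u}S_{\sigma u}\overline{\rho}_{t-u}\,du .
\end{equation}
Insert \eqref{eq:avg}, with $F^x=\lambda v\rho$, in \eqref{eq:duh}, and exchange the integrals over the triangle $\{s,u>0,\ s+u<t\}$. The right-hand side of \eqref{eq:duh} becomes
\begin{equation}\label{eq:C}
\Ch[\rho]_t:=e^{-\gamma t}S_{\sigma t}c_0+K_t\overline{\rho}_0-\lambda\int_0^tK_{t-s}\dv_x\overline{v\rho_s}\,ds,
\qquad K_t:=\int_0^te^{-\gamma u}S_{\sigma u+t-u}\,du .
\end{equation}
The operator $K_t$ behaves like $tS_t$, and equals it if $\sigma=1$ and $\gamma=0$. Three derivatives of $K_t$ therefore cost only $t^{-1/2}$.

We take \eqref{eq:C} as the definition of an affine map $\mu\mapsto\Ch[\mu]$, the data $c_0$ and $\rho_0$ being fixed. The system becomes
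\begin{equation}\label{eq:closed}
\rho_t=P_t\rho_0-\int_0^tP_{t-s}\dv\Fl[\rho]_s\,ds,\qquad \Fl[\mu]_s:=b\big[\Ch[\mu]_s\big]\,\mu_s .
\end{equation}

\section{Main result}\label{sec:main}

\subsection{Notation and preliminaries}

Let $\Omega=\D\times\T_{2\pi}$. Fix $4<p<\infty$ and an exponent $r$ with $2<r<p/2$, so that
\begin{equation}\label{eq:r}
t^{-2/p}\in L^r(0,T),\qquad t^{-1/2}\in L^{r'}(0,T),\qquad \tfrac1r+\tfrac1{r'}=1 .
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\D)$ or $L^q(\Omega)$, and $\|f\|_{q,1}=\big\|\,\overline{|f|}\,\big\|_q$ for that of $L^q_x(L^1_\theta)$. The densities belong to
\[
X=L^p_x(L^1_\theta)\cap L^1_{x,\theta},\qquad \|f\|=\|f\|_{1,1}+\|f\|_{p,1}.
\]
By interpolation, $\|f\|_{q,1}\le\|f\|$ for $1\le q\le p$. The cone of non-negative elements is $X_+$, and $f^\pm=\max(\pm f,0)$. On $E=C([0,T],X)$ we use the equivalent complete norms
\[
|\mu|_\kappa=\sup_{0\le t\le T}e^{-\kappa t}\|\mu_t\|,\qquad\kappa\ge0 .
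\]
The Sobolev spaces on $\D$ are denoted by $W^k_q$, and $W^{1,2}_p$ is the space of $c\in L^p(0,T;W^2_p)$ with $\partial_tc\in L^p_{t,x}$. The Besov space $W^{2-2/p}_p$ consists of the $h\in W^1_p$ such that
\[
[h]^p:=\int_{\R^2}\|\nabla h(\cdot-y)-\nabla h\|_p^p\,\frac{dy}{|y|^p}<\infty .
\]
Constants $C$ may depend on $T$, the exponents, the parameters and the initial data.

\begin{proposition}\label{prop:heat}
Let $T>0$ be arbitrary and $0<t\le T$.
\begin{enumerate}
\item[(a)] $\|P_tf\|\le\|f\|$ and $\|P_t\dv F\|\le Ct^{-1/2}\|F\|$, and likewise in $L^1(\Omega)$. Moreover, $\|S_t\dv_xj\|_q\le t^{-1/2}\|j\|_q$ for $1\le q\le\infty$.
\item[(b)] $\|P_tf\|_2\le Ct^{-1/4}\|f\|$ and $\|P_t\dv F\|_2\le Ct^{-3/4}\|F\|$.
\item[(c)] $\|\nabla^kS_th\|_p+t^{1/p}\|\nabla^kS_th\|_\infty\le Ct^{-k/2}\|h\|_p$ for $0\le k\le3$.
\item[(d)] If $h\in W^{2-2/p}_p$, then $t\mapsto S_th$ belongs to $L^p(0,T;W^2_p)$.
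\end{enumerate}
\end{proposition}

These bounds are classical. For completeness they are proved in the Appendix.

\subsection{Statement of the theorem}

We use the notion of solution of \cite[Definition 3.4]{BRT}.

\begin{definition}\label{def:sol}
A solution of \eqref{sys} on $[0,T]$ is a pair $(c,\rho)\in W^{1,2}_p\times C([0,T],X_+)$ such that $c$ solves the first equation almost everywhere with initial value $c_0$, and $\rho$ satisfies \eqref{eq:mild} with $F=b[c]\rho$. A global solution is a solution on every $[0,T]$.
\end{definition}

For such a pair, H\"older's inequality gives $\|F_s\|_1\le C(1+\|c_s\|_{W^2_p})\|\rho_s\|$. Thus $F\in L^r(0,T;L^1)$, and the integral in \eqref{eq:mild} converges absolutely in $L^1(\Omega)$ by (a) and \eqref{eq:r}.

\begin{theorem}[{\cite[Theorem 3.5]{BRT}}]\label{thm:main}
Let $\D=\R^2$ or $\T^2_1$, let $4<p<\infty$, $\sigma,\lambda>0$ and $\gamma,\chi,\tau\ge0$. For all $\rho_0\in X_+$ and $c_0\in W^{2-2/p}_p$, the system \eqref{sys} has a unique global solution
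\[
(c,\rho)\in L^p_{loc}(\R_+,W^2_p)\times C(\R_+,X_+).
\]
The mass of $\rho$ is conserved, and $\rho$ is a distributional solution: for every $t\geq 0$ and every $\varphi$ of class $C^1$ in time and $C^2$ in $(x,\theta)$, bounded together with these derivatives,
\[
\int_\Omega\varphi_t\rho_t-\int_\Omega\varphi_0\rho_0=\int_0^t\!\!\int_\Omega\big(\partial_s\varphi+\Delta_{x,\theta}\varphi+\lambda v\cdot\nabla_x\varphi+\chi B[c]\,\partial_\theta\varphi\big)\rho .
\]
\end{theorem}

The proof also gives the bounds $\|\rho_t\|\le2e^{4\pi\lambda^2t}\|\rho_0\|$ and $\|c_t\|_{W^2_\infty}\le Ct^{-2/p}$ for $0<t\le T$.

\section{Linear estimates}\label{sec:lin}

From now on, $T>0$ and the data are fixed. The first lemma replaces maximal regularity.

\begin{lemma}[Chemical field]\label{lem:field}
For $\mu,\nu\in E$, $0<t\le T$ and $q\in\{p,\infty\}$,
\begin{equation}\label{eq:lipC}
\|\Ch[\mu]_t-\Ch[\nu]_t\|_{W^2_q}\le C\sup_{s\le t}\|\mu_s-\nu_s\| .
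\end{equation}
Moreover, $\Ch[0]\in L^p(0,T;W^2_p)$ and $\|\Ch[0]_t\|_{W^2_\infty}\le Ct^{-2/p}$.
\end{lemma}

\begin{proof}
The time $\sigma u+t-u$ in the definition of $K_t$ lies between $\min(1,\sigma)t$ and $\max(1,\sigma)t$. Hence (c) gives
\begin{equation}\label{eq:K}
\|\nabla^kK_th\|_p+t^{1/p}\|\nabla^kK_th\|_\infty\le Ct^{1-k/2}\|h\|_p,\qquad 0\le k\le3 .
\end{equation}
In particular $\|K_t\dv_x\overline{vf}\|_{W^2_q}\le Ct^{-1/2-1/p}\|f\|$. This power of $t$ is integrable, which proves \eqref{eq:lipC}.

It remains to bound $\Ch[0]_t=e^{-\gamma t}S_{\sigma t}c_0+K_t\overline{\rho}_0$. By \eqref{eq:K}, the second term is bounded by $C$ in $W^2_p$ and by $Ct^{-1/p}$ in $W^2_\infty$. The function $a(t)=\|S_{\sigma t}c_0\|_{W^2_p}$ is non-increasing, and belongs to $L^p(0,T)$ by (d). Therefore $t\,a(t)^p\le C$, and (c) yields $\|S_{\sigma t}c_0\|_{W^2_\infty}\le Ct^{-1/p}a(t/2)\le Ct^{-2/p}$.
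\end{proof}

The kernels depend continuously on $t>0$, so $\Ch[\mu]$ is continuous from $(0,T]$ to $W^2_q$. By the lemma and \eqref{eq:r}, $\Fl[\mu]\in L^r(0,T;X^3)$ for every $\mu\in E$.

\begin{lemma}[Equivalence]\label{lem:equiv}
Let $\rho\in C([0,T],X_+)$. Then $(c,\rho)$ is a solution of \eqref{sys} on $[0,T]$ if and only if $c=\Ch[\rho]$ and $\rho$ satisfies \eqref{eq:closed}.
\end{lemma}

\begin{proof}
Under either hypothesis, \eqref{eq:mild} holds with $F\in L^r(0,T;L^1)$ and $F^x=\lambda v\rho$. By (a), the integral in \eqref{eq:mild} converges absolutely in $L^1$, and the double integral leading to \eqref{eq:C} converges absolutely in $L^p$. So the computation of Section~\ref{sec:der} is valid, and the right-hand side of \eqref{eq:duh} equals $\Ch[\rho]$.

If $(c,\rho)$ is a solution, integrating the derivative of $s\mapsto e^{-\gamma(t-s)}S_{\sigma(t-s)}c_s$ gives \eqref{eq:duh}. Hence $c=\Ch[\rho]$, and \eqref{eq:closed} follows. Conversely, $c=\Ch[\rho]$ is given by \eqref{eq:duh}, so it has initial value $c_0$ and solves the first equation in distributions. It belongs to $L^p(0,T;W^2_p)$ by Lemma~\ref{lem:field}, and the equation then gives $\partial_tc\in L^p_{t,x}$.
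\end{proof}

The last lemma says that a flux which vanishes wherever $\rho\le0$ cannot create negative values. Here $\nabla$ and $\Delta$ are taken in $(x,\theta)$.

\begin{lemma}[Positivity]\label{lem:pos}
Let $F\in L^r(0,T;X^3)$, and define $\rho$ by \eqref{eq:mild}. Then $\rho\in E$, and for $\varphi$ as in Theorem~\ref{thm:main},
\begin{equation}\label{eq:weak}
\int_\Omega\varphi_t\rho_t-\int_\Omega\varphi_0\rho_0=\int_0^t\!\!\int_\Omega(\partial_s\varphi+\Delta\varphi)\rho+\nabla\varphi\cdot F .
\end{equation}
If in addition $|F_t|\le Ct^{-2/p}\rho_t^+$ almost everywhere, then $\rho\ge0$.
\end{lemma}

\begin{proof}
The semigroup $P_t$ is strongly continuous on $X$. The integral in \eqref{eq:mild} is the convolution in time of an $L^{r'}$ kernel with an $L^r$ function, so it is continuous. Thus $\rho\in E$.

The functions $\rho^\eps=P_\eps\rho$ and $F^\eps=P_\eps F$ have all their space derivatives in $L^r(0,T;L^1\cap L^\infty)$, and they also satisfy \eqref{eq:mild}, with initial value $P_\eps\rho_0$. Hence $\rho^\eps$ is absolutely continuous in time with values in $L^1$, and
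\begin{equation}\label{eq:moll}
\partial_t\rho^\eps=\Delta\rho^\eps-\dv F^\eps .
\end{equation}
Multiplying by $\varphi$, integrating by parts and letting $\eps\to0$ gives \eqref{eq:weak}.

Assume now the bound on $F$. By (b),
\[
\|\rho_t\|_2\le Ct^{-1/4}\|\rho_0\|+C\int_0^t(t-s)^{-3/4}\|F_s\|\,ds,
\]
and the right-hand side is in $L^2(0,T)$ by Young's inequality. Consequently $F\in L^2((\delta,T)\times\Omega)$ for every $\delta>0$.

Define $H$ by $H''(z)=z^-e^{-z^-}$ and $H(0)=H'(0)=0$. Then $H'$ and $H''$ are bounded and continuous, $H$ vanishes on $\R_+$, and $H>0$ elsewhere. Multiplying \eqref{eq:moll} by $H'(\rho^\eps)$ gives
\[
\frac{d}{dt}\int_\Omega H(\rho^\eps)=\int_\Omega H''(\rho^\eps)\,\nabla\rho^\eps\cdot(F^\eps-\nabla\rho^\eps)\le\frac14\int_\Omega H''(\rho^\eps)|F^\eps|^2 .
\]
Integrate over $(\delta,t)$ and let $\eps\to0$. We have $F^\eps\to F$ in $L^2((\delta,T)\times\Omega)$, while $\rho^\eps\to\rho$ in $L^1$ at each time, and almost everywhere along a subsequence. Therefore
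\[
\int_\Omega H(\rho_t)\le\int_\Omega H(\rho_\delta)+\frac14\int_\delta^t\!\!\int_\Omega H''(\rho)|F|^2 .
\]
The last integrand is zero, since $H''(\rho)=0$ where $\rho\ge0$ and $F=0$ where $\rho\le0$. As $\delta\to0$, $\int H(\rho_\delta)\to\int H(\rho_0)=0$. Hence $\rho_t\ge0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $R>2e^{4\pi\lambda^2T}\|\rho_0\|$. Constants may now depend on $R$. For $f\in X$, set
\[
\Pi f=\frac{f^+}{N(f)},\qquad N(f)=\max\big(1,\|f\|/R\big).
\]
Then $0\le\Pi f\le f^+$ and $\|\Pi f\|\le R$, and $\Pi f=f$ if $f\ge0$ and $\|f\|\le R$. The identity
\[
\Pi f-\Pi h=\frac{f^+-h^+}{N(f)}+\frac{N(h)-N(f)}{N(f)}\,\Pi h
\]
shows that $\|\Pi f-\Pi h\|\le2\|f-h\|$. Applying $\Pi$ at each time, define
\[
\Phi(\mu)_t=P_t\rho_0-\int_0^tP_{t-s}\dv\Fl[\Pi\mu]_s\,ds .
\]
By Lemma~\ref{lem:pos}, $\Phi$ maps $E$ to $E$.

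\medskip\noindent\textit{Step 1: $\Phi$ has a unique fixed point.}
For $\mu,\nu\in E$, Lemma~\ref{lem:field} gives
\begin{equation}\label{eq:drift}
\big\|b[\Ch[\Pi\mu]_s]\big\|_\infty\le Cs^{-2/p},\qquad
\big\|b[\Ch[\Pi\mu]_s]-b[\Ch[\Pi\nu]_s]\big\|_\infty\le Ce^{\kappa s}|\mu-\nu|_\kappa ,
\end{equation}
with $C$ independent of $\mu$, $\nu$ and $\kappa$. Since $\|\Pi\nu_s\|\le R$, it follows that
\[
\|\Fl[\Pi\mu]_s-\Fl[\Pi\nu]_s\|\le Cs^{-2/p}e^{\kappa s}|\mu-\nu|_\kappa .
\]
By (a) and H\"older's inequality,
\[
|\Phi(\mu)-\Phi(\nu)|_\kappa\le C\,\big\|s^{-1/2}e^{-\kappa s}\big\|_{L^{r'}(0,T)}\,\big\|s^{-2/p}\big\|_{L^r(0,T)}\,|\mu-\nu|_\kappa .
\]
By \eqref{eq:r} and dominated convergence, the factor in front of $|\mu-\nu|_\kappa$ tends to $0$ as $\kappa\to\infty$. So $\Phi$ is a contraction for large $\kappa$. Let $\rho$ be its fixed point.

\medskip\noindent\textit{Step 2: $\Pi\rho=\rho$.}
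By \eqref{eq:drift}, the flux $F=\Fl[\Pi\rho]$ satisfies $|F_t|\le Ct^{-2/p}\rho_t^+$. Lemma~\ref{lem:pos} gives $\rho\ge0$. Hence $\|\rho_t\|=\|\overline\rho_t\|_1+\|\overline\rho_t\|_p$ and $|\overline{F^x}|=\lambda|\overline{v\,\Pi\rho}|\le\lambda\overline\rho$. From \eqref{eq:avg} and (a),
\[
\|\rho_t\|\le\|\rho_0\|+\lambda\int_0^t(t-s)^{-1/2}\|\rho_s\|\,ds .
\]
As $\int_0^\infty s^{-1/2}e^{-\kappa s}ds=\sqrt{\pi/\kappa}$, the choice $\kappa=4\pi\lambda^2$ gives $|\rho|_\kappa\le\|\rho_0\|+\frac12|\rho|_\kappa$. Thus $\|\rho_t\|\le2e^{4\pi\lambda^2t}\|\rho_0\|<R$ on $[0,T]$, and $\Pi\rho=\rho$.

\medskip\noindent\textit{Step 3: conclusion.}
By Step 2, $\rho$ satisfies \eqref{eq:closed}, so $(\Ch[\rho],\rho)$ is a solution on $[0,T]$ by Lemma~\ref{lem:equiv}. The distributional formulation is \eqref{eq:weak}, and $\varphi=1$ gives conservation of mass.

Given two solutions on $[0,T]$, take $R$ also larger than $\sup_{t\le T}\|\rho_t\|$ for both. By Lemma~\ref{lem:equiv}, both densities are fixed points of $\Phi$. They therefore coincide, and so do the fields $c=\Ch[\rho]$. Since $T$ is arbitrary, uniqueness shows that these solutions define a single global one.
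\end{proof}

\section*{Perspectives}

The assumption $p>4$, as opposed to $p>2$, enters only through \eqref{eq:r}, to absorb the singularity $t^{-2/p}$ produced by the free evolution of $c_0$. It would be interesting to know the weakest assumption on $c_0$ under which the system remains well posed.

We have not revisited the other results of \cite{BRT}. In particular, their two-state model allows a general Lipschitz production term, for which formula \eqref{eq:C} is not available. Our argument also relies on diffusion in $x$, and does not address the degenerate case raised there.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\subsection*{Fundamental solution estimates}

\begin{proof}[Proof of Proposition~\ref{prop:heat}]
We view functions on a torus as periodic functions. Then $S_t$ is the convolution over $\R^2$ with $G_t(y)=(4\pi t)^{-1}e^{-|y|^2/4t}$, and $P_t$ is the convolution with the corresponding Gaussian on $\R^3$. All our norms are translation invariant. By Minkowski's inequality, a convolution operator is therefore bounded by the $L^1$ norm of its kernel. By scaling, the $k$-th derivatives of a Gaussian have $L^1$ norm $C_kt^{-k/2}$, and the Cauchy--Schwarz inequality gives $\int|\nabla G_t|=\frac1{2t}\int|y|G_t\le t^{-1/2}$. This proves (a) and the $L^p$ bound in (c).

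The heat kernel $\eta_t$ of the line or of a circle has integral $1$ and is bounded by $Ct^{-1/2}$ for $t\le T$; on a circle, compare the periodized sum with an integral. Jensen's inequality then gives $|S_th|^p\le S_t|h|^p\le Ct^{-1}\|h\|_p^p$. Also $\|\eta_t\|_2\le Ct^{-1/4}$, so $\|P_tf\|_2\le Ct^{-1/4}\|f\|_{2,1}$ by Young's inequality in $\theta$. Writing $S_t=S_{t/2}S_{t/2}$ and $P_t=P_{t/2}P_{t/2}$, we obtain (b) and the rest of (c).

Part (d) is one half of the characterization of Besov spaces by the heat semigroup \cite{Tr}. Since $\int\nabla G_t=0$,
\[
\nabla^2S_th=\int_{\R^2}\nabla G_t(y)\otimes\big(\nabla h(\cdot-y)-\nabla h\big)\,dy .
\]
By the inequalities of Minkowski and H\"older,
\[
\|\nabla^2S_th\|_p^p\le t^{-(p-1)/2}\int_{\R^2}|\nabla G_t(y)|\,\|\nabla h(\cdot-y)-\nabla h\|_p^p\,dy .
\]
The substitution $t=|y|^2u$ gives $\int_0^\infty t^{-(p-1)/2}|\nabla G_t(y)|\,dt=C|y|^{-p}$. Hence $\int_0^\infty\|\nabla^2S_th\|_p^p\,dt\le C[h]^p$. Finally, $\|S_th\|_{W^1_p}\le\|h\|_{W^1_p}$.
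\end{proof}

\end{document}
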